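\documentclass{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Comb}{\mathcal{D}}
\newcommand{\rot}{\operatorname{rot}}

\title{Gap Sizes for Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the maximum of the Lyapunov exponent on every spectral gap of every Sturmian Hamiltonian, and we show that these maxima always come in the same order. We deduce lower bounds for the lengths of all gaps and characterize the frequencies for which a polynomial bound holds. This gives a quantitative solution of the dry Ten Martini problem for these operators, at all frequencies and couplings.
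\end{abstract}
\tableofcontents

\section{Introduction}

Kohmoto, Kadanoff, and Tang \cite{KKT} and Ostlund, Pandit, Rand, Schellnhuber, and Siggia \cite{OPRSS} proposed in 1983 what has become the standard model of a one-dimensional quasicrystal. Given an irrational \emph{frequency} $\alpha\in(0,1)$ and a \emph{coupling} $\lambda>0$, the \emph{Sturmian Hamiltonian} acts on $\ell^2(\Z)$ by
\[
(H_{\alpha,\lambda}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda V_\alpha(n)\psi(n),\qquad V_\alpha(n)=\lfloor (n+1)\alpha\rfloor-\lfloor n\alpha\rfloor .
\]
Bellissard, Iochum, Scoppola, and Testard showed that its spectrum is a Cantor set of measure zero on which the Lyapunov exponent $L$ vanishes \cite{BIST}. On each bounded gap, the integrated density of states $N$ equals the fractional part $\{m\alpha\}$ for a nonzero integer $m$, called the \emph{label} of the gap \cite{BBG}.

The \emph{dry Ten Martini problem} asks whether every label belongs to an open gap. Raymond proved this for $\lambda>4$ \cite{Ray}. Damanik and Gorodetski treated the golden mean at small coupling, where they also showed that each gap opens linearly in $\lambda$ \cite{DG}, and Mei extended their work to other quadratic frequencies \cite{Mei}. Damanik, Gorodetski, and Yessen covered the golden mean at every coupling \cite{DGY}. The general case was settled by Band, Beckus, and Loewy \cite{BBL}; see \cite{Beckus} for a survey.

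Knowing that a gap is open does not tell us how large it is. For the almost Mathieu operator, this quantitative problem goes back to Choi, Elliott, and Yui \cite{CEY}, and exponential bounds in the label were obtained by Leguil, You, Zhao, and Zhou \cite{LYZZ}. Jitomirskaya and Stoiber recently found large gaps for monotone potentials \cite{JS}. For Sturmian Hamiltonians, metric information has come from the trace map at special frequencies, as in the works above, or from the hierarchy of bands at large coupling \cite{LQW,Ray}. We know of no earlier estimate that applies to every frequency, coupling, and label. Our aim is to give such estimates. We use the following notation:
\begin{itemize}
\item $a_1,a_2,\ldots$ are the partial quotients of $\alpha$, and $q_0=1,q_1,\ldots$ are the denominators of its convergents;
\item $G_m$ is the interior of the interval $N^{-1}(\{m\alpha\})$, that is, the gap with label $m$;
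\item $h_m$ is the maximum of $L$ on $N^{-1}(\{m\alpha\})$, which we call the \emph{height} of the gap;
\item $n(m)$ is the least $n\geq0$ with $-q_n\leq m<q_n$, and $Q(m)=q_{n(m)}$.
\end{itemize}
Thus $h_m$ is the fastest exponential rate at which waves with energy in $G_m$ are attenuated. Our first result determines all of the heights.

\begin{theorem}\label{thm:Heights}
For every irrational $\alpha\in(0,1)$ and every $\lambda>0$, we have
\[
h_{-1}\geq h_1\geq h_{-2}\geq h_2\geq h_{-3}\geq h_3\geq\cdots .
\]
Moreover, for every $m\neq0$, writing $Q=Q(m)$,
\[
\frac{1}{60\,Q}\log\Big(1+\frac{\lambda Q}{|m|}\Big)\;\leq\; h_m\;\leq\;\frac{30}{Q}\log\Big(1+\frac{\lambda Q}{|m|}\Big).
\]
\end{theorem}

The proof is completed in Section \ref{sec:Verification}. Since $h_m>0$ forces $G_m$ to be nonempty, Theorem \ref{thm:Heights} contains the theorem of Band, Beckus, and Loewy, which we do not use.

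We next turn to the lengths $|G_m|$. These are more sensitive to the arithmetic of $\alpha$, and they are controlled by the sums $S_n=a_1+\cdots+a_n$.

\begin{theorem}\label{thm:Lengths}
For every $\lambda>0$ there are constants $C,c>0$ such that the following hold for all irrational $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $m\neq0$, we have $|G_m|\geq\exp\big(-C(1+S_{n(m)})\big)$.
\item[(ii)] For every $n\geq1$, there is a label $0<m<2q_n$ with $|G_m|\leq\exp(Cn-cS_n)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:Polynomial}
Fix $\lambda>0$. A bound $|G_m|\geq c|m|^{-C}$, with $c>0$, holds for all $m\neq0$ if and only if $S_n/n$ is bounded. For almost every $\alpha$ there is no such bound, but for each $\varepsilon>0$ we have $|G_m|\geq\exp(-(\log|m|)^{1+\varepsilon})$ once $|m|$ is large.
\end{cor}

The condition on $S_n/n$ is the \emph{bounded density} condition under which Iochum, Raymond, and Testard proved power-law bounds for transfer matrices \cite{IRT}.

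Both theorems come from an exact formula for the heights at rational frequencies (Theorem \ref{thm:Duality}). As in the trace map, we change basis in the free group generated by the two transfer matrices. However, we make the change in the opposite direction: we diagonalize the transfer matrix of a full period and expand the quotient of the two original matrices in the new basis. The result is a product of shears with positive weights, all of which turn in the same direction. The height of a gap appears in the weights, and its label appears as a winding number. Such a product is the transfer matrix of a Stieltjes string \cite{KK}, so its winding can be estimated by the classical arguments of Sturm and Lyapunov.

Section \ref{sec:Background} collects the facts that we need about the operators, continued fractions, and lifted matrices. We derive the height formula in Section \ref{sec:Formula} and use it to prove Theorem \ref{thm:Heights} in Section \ref{sec:Verification}. In Section \ref{sec:Lengths}, we pass from heights to lengths by a conformal map. Section \ref{sec:Conclusion} records what is left open.

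\section{Background}\label{sec:Background}

\subsection{Sturmian Hamiltonians}\label{subsec:Operators}

The coupling $\lambda$ is fixed throughout. The definition of $H_{\beta,\lambda}$ makes sense for every $\beta\in(0,1)$, and we write $N_\beta$ and $L_\beta$ when the frequency needs to be displayed. The one-step transfer matrices at energy $E$ are
\[
T_0=\begin{bmatrix}E&-1\\1&0\end{bmatrix},\qquad T_1=\begin{bmatrix}E-\lambda&-1\\1&0\end{bmatrix}.
\]
We use the following standard facts; see \cite{DF}. The function $N_\beta$ is continuous, the measure $dN_\beta$ has support equal to the spectrum, which lies in $[-2,2+\lambda]$, and the \emph{Thouless formula} reads
\[
L_\beta(z)=\int\log|z-E|\,dN_\beta(E).
\]
Along the convergents of $\alpha$, the functions $N_{p_K/q_K}$ tend uniformly to $N_\alpha$.

If $\beta=p/q$ in lowest terms, then $qL_\beta(E)$ is the logarithm of the spectral radius of $T_{V_\beta(q-1)}\cdots T_{V_\beta(0)}$. For real $E$ with $L_\beta(E)>0$, the number $qN_\beta(E)$ is an integer. For $m\not\equiv0\pmod q$, we let $h_m(p/q)$ be the maximum of $L_\beta$ on $N_\beta^{-1}(\{mp/q\})$. Labels are then defined modulo $q$, and we represent them in $[-q/2,q/2)$.

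\subsection{Continued Fractions}\label{subsec:CF}

Let $p_k/q_k$ be the convergents of $\alpha$, with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Let $\beta$ be either $\alpha$ or a convergent $p_K/q_K$, and set $\eta_k=|q_k\beta-p_k|$. In the rational case, we only consider indices $k\leq K-2$. The signs of $q_k\beta-p_k$ alternate, and
\[
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad \eta_{k-1}=a_{k+1}\eta_k+\eta_{k+1}>a_{k+1}\eta_k,\qquad \frac1{2q_k}\leq\eta_{k-1}\leq\frac1{q_k}.
\]
In particular, $q_{k+2}\geq2q_k$. We need one case of the three distance theorem.

\begin{lemma}[\cite{Sos}]\label{lem:ThreeDistance}
Any $q_k$ consecutive multiples of $\beta$ cut $\R/\Z$ into arcs, each of length $\eta_{k-1}$ or $\eta_{k-1}+\eta_k$. These lengths lie in $[\eta_{k-1},2\eta_{k-1})$.
\end{lemma}

\subsection{Christoffel Words}

Let $\mathbb{F}$ be the free group on $t_0,t_1$. An element is \emph{primitive} if it belongs to a basis. The \emph{class} of an element is its image under the homomorphism $\mathbb{F}\to\Z^2$ with $t_0\mapsto(1,0)$ and $t_1\mapsto(1,1)$. For a basis $(g_0,g_1)$ and a reduced fraction $0<p/q<1$, the \emph{Christoffel word} is
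\[
c_{p/q}(g_0,g_1)=g_{V_{p/q}(q-1)}\cdots g_{V_{p/q}(0)}.
\]

\begin{theorem}[\cite{Nielsen,OZ}; see also \cite{KR}]\label{thm:Nielsen}
Christoffel words are primitive. Primitive elements of the same class are conjugate. The commutator of any basis is conjugate to $[t_0,t_1]^{\pm1}$.
\end{theorem}

Consequently, a homomorphism $\mathbb{F}\to\mathrm{PSL}_2(\R)$ has a well-defined \emph{commutator trace}, which can be computed in any basis.

\subsection{Lifted Matrices}

We identify the projective line with $\R/\Z$ by sending $\theta$ to the line through $(\cos\pi\theta,\sin\pi\theta)$. Let $\Gt$ be the group of lifts to $\R$ of elements of $\mathrm{PSL}_2(\R)$. Its elements are increasing maps that commute with $\tau(\theta)=\theta+1$. We write $\rot F=\lim F^n(0)/n$, and we call $F(\theta)-\theta$ a \emph{displacement} of $F$. Any two displacements of $F$ differ by less than $1$. We regard
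\[
A(x)=\begin{bmatrix}1&-x\\0&1\end{bmatrix},\qquad B(y)=\begin{bmatrix}1&0\\y&1\end{bmatrix},\qquad D(t)=\begin{bmatrix}e^t&0\\0&e^{-t}\end{bmatrix}
\]
as elements of $\Gt$ by taking the lifts that have fixed points. For $x,y\geq0$, the \emph{shears} $A(x)$ and $B(y)$ have nonnegative displacements. The map $D(t)$ fixes $\frac12\Z$ pointwise, and
\begin{equation}\label{eq:Conjugate}
D(-t)A(x)D(t)=A(xe^{-2t}),\qquad D(-t)B(y)D(t)=B(ye^{2t}).
\end{equation}

Every lift of a parabolic element has the form $\tau^k\Pi$, where $k\in\Z$ and $\Pi$ has a fixed point. The nonzero displacements of $\Pi$ have a common sign $\epsilon\in\{\pm1\}$. We say that the lift has \emph{type} $(k,\epsilon)$.

The \emph{standard lift} at energy $E$ is the homomorphism $\rho_E:\mathbb{F}\to\Gt$ given by $\rho_E(t_0)(\theta)=A(-E)(\theta+\frac12)$ and $\rho_E(t_1t_0^{-1})=A(\lambda)$. It lifts $t_i\mapsto T_i$. Oscillation theory \cite{DF} gives
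\begin{equation}\label{eq:Oscillation}
\rot\rho_E\big(c_{p/q}(t_0,t_1)\big)=q\big(1-N_{p/q}(E)\big).
\end{equation}

Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. Set $m^\circ=m$ if $m>0$, and $m^\circ=|m|-1$ if $m<0$.

\begin{definition}
Let $F\in\Gt$ and let $k$ be a positive integer. We say that $F$ \emph{reaches} $-k$ if some displacement of $F$ is at least $k$, and that $F$ \emph{reaches} $k$ if every displacement of $F$ is at least $k$.
\end{definition}

\begin{lemma}\label{lem:Reach}
Suppose that $F$ reaches $m$. Then so does every conjugate of $F$ and every $F'\geq F$. Moreover, $F$ reaches every $m'\prec m$, and all of its displacements are at least $m^\circ$.
\end{lemma}

\begin{proof}
The first claim holds because conjugating maps are increasing and commute with $\tau$. The second holds because displacements differ by less than $1$.
\end{proof}

\section{A Matrix Formula for Gap Heights}\label{sec:Formula}
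\setcounter{subsection}{-1}

\subsection{Setting}

Fix a reduced fraction $0<p/q<1$ and let $w=c_{p/q}(t_0,t_1)$, which has class $(q,p)$. Choose integers $0<r<q$ and $p'$ with $qp'-rp=1$. Complete $w$ to a basis $(w,b)$. After replacing $b$ with a suitable $w^ib^{\pm1}$, we may assume that $b$ has class $(r,p')$. The word
\[
P=c_{r/q}(b,\,w^{-1}b)
\]
is primitive, and its class is $q(r,p')-r(q,p)=(0,1)$. By Theorem \ref{thm:Nielsen}, $P$ is conjugate to $t_1t_0^{-1}$.

\subsection{The Dual String}

\begin{definition}\label{def:String}
Let $h>0$ and $\kappa=\lambda/(1-e^{-2qh})$. The \emph{dual string} has one shear for each index $-q\leq j<q$. This is an $A$-shear if $j\geq0$ and a $B$-shear if $j<0$. Its \emph{weight} and \emph{position} are
\[
\omega_j=\kappa e^{-|2j+1|h},\qquad \xi_j=\{-jp/q\}.
\]
The shears are ordered by position, with the $A$-shear first when two positions agree. For $\sigma\in\R$, the \emph{monodromy} $F_{h,\sigma}\in\Gt$ is obtained by applying the maps $A(\omega_je^{-2\sigma\xi_j})$ for $j\geq0$ and $B(\omega_je^{2\sigma\xi_j})$ for $j<0$ in this order, and then applying $D(\sigma)$.
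\end{definition}

Weights will always refer to the numbers $\omega_j$, without the factors that involve $\sigma$. A direct computation gives
\begin{equation}\label{eq:Weights}
\sum_{-q\leq j<q}\omega_j=\frac{\lambda}{\sinh h},\qquad \omega_0\,\omega_{-q}=\frac{\lambda^2}{4\sinh^2(qh)}.
\end{equation}

\begin{example}\label{ex:TwoFifths}
For $p/q=2/5$, the shears appear in the following order, where subscripts denote indices:
\[
A_0\;B_{-5}\;\;A_2\;B_{-3}\;\;A_4\;B_{-1}\;\;A_1\;B_{-4}\;\;A_3\;B_{-2}.
\]
The four heaviest ones, $A_0,B_{-1},A_1,B_{-2}$, alternate in type.
\end{example}

\begin{lemma}\label{lem:Expansion}
Define $\rho_{h,\sigma}:\mathbb{F}\to\Gt$ by
\[
w\mapsto D(qh),\qquad b\mapsto D(rh+\sigma/q)\,B(\omega_{-q})\,A(\omega_0).
\]
Then $\rho_{h,\sigma}(P)=F_{h,\sigma}$, and the commutator trace of $\rho_{h,\sigma}$ is $2+\lambda^2$.
\end{lemma}

\begin{proof}
Let $M=B(\omega_{-q})A(\omega_0)$. Let $j_i\in[0,q)$ be the residue of $ir$ modulo $q$, and set $s_i=hj_i+\sigma i/q$. Then $s_0=0$, $s_q=\sigma$, and $s_{i+1}-s_i=rh+\sigma/q-qhV_{r/q}(i)$. Hence the letter of $P$ indexed by $i$ maps to $D(s_{i+1}-s_i)M$, and
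\[
\rho_{h,\sigma}(P)=D(\sigma)M_{q-1}\cdots M_0,\qquad M_i=D(-s_i)MD(s_i).
\]
By \eqref{eq:Conjugate}, $M_i=B(\omega_{j_i-q}e^{2\sigma i/q})A(\omega_{j_i}e^{-2\sigma i/q})$. Since $rp\equiv-1\pmod q$, both $j_i$ and $j_i-q$ have position $i/q$. This proves the first claim.

For any $X=(X_{ij})\in\mathrm{SL}_2(\R)$,
\begin{equation}\label{eq:Commutator}
\operatorname{tr}[D(qh),X]=2-4X_{12}X_{21}\sinh^2(qh).
\end{equation}
We also have
\begin{equation}\label{eq:Factor}
D(t)B(y)A(x)=\begin{bmatrix}e^t&-e^tx\\e^{-t}y&e^{-t}(1-xy)\end{bmatrix}.
\end{equation}
The second claim now follows from \eqref{eq:Weights}.
\end{proof}

\subsection{From Strings to Energies}

\begin{lemma}\label{lem:Label}
Suppose that $F_{h,\sigma}$ is a lift of a parabolic element and has type $(k,\epsilon)$. Then there is a real $E$ such that the projections of $\rho_{h,\sigma}$ and $\rho_E$ are conjugate in $\mathrm{PGL}_2(\R)$. Every such $E$ satisfies
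\[
L_{p/q}(E)=h,\qquad qN_{p/q}(E)\equiv\epsilon kp\pmod q .
\]
\end{lemma}

\begin{proof}
The image of $t_1t_0^{-1}$ is parabolic, so we can conjugate it to $A(\lambda)$. Let $X\in\mathrm{SL}_2(\R)$ then represent the image of $t_0$. The commutator trace is $\operatorname{tr}[A(\lambda),X]=2+\lambda^2X_{21}^2$, so we may choose the sign of $X$ to have $X_{21}=1$. Conjugating by a suitable $A(x)$ makes $X_{22}=0$. Now $X=T_0$ for some $E$.

Consider any conjugacy as in the statement. It preserves orientation if $\epsilon=1$ and reverses it if $\epsilon=-1$. Therefore, a lift of it carries $\rho_{h,\sigma}$ to a homomorphism $\rho$ with
\[
\rot\rho(w)=0,\qquad \rho(t_1t_0^{-1})=\tau^{\epsilon k}A(\lambda).
\]
As $\rho$ and $\rho_E$ have the same projection, $\rho_E=\tau^\chi\rho$ for a homomorphism $\chi:\mathbb{F}\to\Z$. We have $\chi(t_1t_0^{-1})=-\epsilon k$, so
\[
\rot\rho_E(w)=\chi(w)=q\chi(t_0)-\epsilon kp.
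\]
The congruence follows from \eqref{eq:Oscillation}. Finally, the image of $w$ has spectral radius $e^{qh}$.
\end{proof}

\begin{theorem}\label{thm:Duality}
Let $-q/2\leq m<q/2$ with $m\neq0$. With the convention $\sup\emptyset=0$,
\[
h_m(p/q)=\sup\{h>0: F_{h,\sigma}\text{ reaches }m\text{ for some }\sigma\in\R\}.
\]
\end{theorem}

\begin{proof}
Suppose first that $F_{h,\sigma}$ reaches $m$. As $h'\to\infty$, all weights tend to zero, so $F_{h',\sigma}$ tends to $D(\sigma)$, whose displacements are less than $\frac12$. Hence there is a largest $h'\geq h$ for which $F_{h',\sigma}$ reaches $m$. By continuity, the greatest displacement of $F_{h',\sigma}$ equals $|m|$ if $m<0$, and its least displacement equals $m$ if $m>0$.

Thus $\tau^{-|m|}F_{h',\sigma}$ has a fixed point and does not have displacements of both signs, so it is parabolic or the identity. It is not the identity, since $P$ is primitive and the commutator trace is not $2$. So $F_{h',\sigma}$ has type $(|m|,\operatorname{sign}m)$, and Lemma \ref{lem:Label} gives $h_m(p/q)\geq h'\geq h$.

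Conversely, suppose that $N_{p/q}(E)=\{mp/q\}$ and $h:=L_{p/q}(E)>0$. The equality $2\sinh(qh)=\lambda$ holds at only finitely many energies, so by continuity it is enough to treat the others. Conjugate the transfer matrices so that $w$ maps to $\pm D(qh)$, and let $X$ be the image of $b$. By \eqref{eq:Commutator} and \eqref{eq:Weights},
\[
X_{12}X_{21}=-\omega_0\omega_{-q}\neq-1.
\]
Therefore $X_{11}\neq0$, and we may change sign so that $X_{11}>0$. After conjugating by a diagonal element of $\mathrm{GL}_2(\R)$, the matrix $X$ has the form \eqref{eq:Factor} with $x=\omega_0$ and $y=\omega_{-q}$. In other words, the projection of $\rho_E$ is conjugate to that of some $\rho_{h,\sigma}$.

It follows that $F_{h,\sigma}$ is a lift of a parabolic element, say of type $(k,\epsilon)$. Since $F_{h,\sigma}(0)\geq0$, we have $k\geq0$. By Lemma \ref{lem:Label}, $\epsilon k\equiv m\pmod q$. In particular $k>0$, and $F_{h,\sigma}$ reaches $\epsilon k$. The label $m$ is the first element of its residue class in the order $\prec$, so $F_{h,\sigma}$ reaches $m$ by Lemma \ref{lem:Reach}.
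\end{proof}

\begin{example}
Let $p/q=1/2$, so that $P=w^{-1}b^2$. Write $z=\lambda^2/(4\sinh^22h)$ and suppose that $z<1$. The image $X$ of $b$ has $X_{11}X_{22}=1-z$, and the trace of the monodromy is
\[
e^{-2h}X_{11}^2+e^{2h}X_{22}^2-2z\cosh2h.
\]
Its minimum over $\sigma$ is $2-\lambda^2/(4\sinh^2h)$, which equals $-2$ when $\sinh h=\lambda/4$. This agrees with the direct calculation: the minimum of $\operatorname{tr}T_1T_0=E(E-\lambda)-2$ gives $2\cosh2h_{-1}=2+\lambda^2/4$.
\end{example}

\section{Verification of the Height Bounds}\label{sec:Verification}

We first prove a rough upper bound, which lets us pass to irrational frequencies. We then describe how the heaviest shears are arranged and use this for the two inequalities of Theorem \ref{thm:Heights}.

\subsection{Cutting the String}

Extend the dual string periodically, adding $1$ to all positions in each successive period. By \eqref{eq:Conjugate}, the power $F_{h,\sigma}^d$ is conjugate to the map obtained by applying the shears in any $d$ consecutive periods, starting anywhere, followed by $D(d\sigma)$. When cutting the string into pieces, we allow a shear to be split into two shears of the same type and position, with the same total weight.

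If $\sigma\geq0$, define the \emph{interaction} of a piece to be the sum of $\omega\omega'$ over all pairs consisting of a $B$-shear of weight $\omega$ and a later $A$-shear of weight $\omega'$ in that piece. If $\sigma<0$, exchange the roles of $A$ and $B$. The next lemma is a version of Lyapunov's inequality.

\begin{lemma}\label{lem:Barrier}
If $d$ consecutive periods can be cut into $R$ pieces, each of interaction less than $1$, then some displacement of $F_{h,\sigma}^d$ is less than $R$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\geq0$, and let $G$ be the composition of the shears in one piece. If $B(y)$ at position $\xi$ precedes $A(x)$ at position $\xi'$, then $xy=\omega\omega'e^{-2\sigma(\xi'-\xi)}\leq\omega\omega'$. So the sum of these products $xy$ is less than $1$.

Apply the shears in turn to the vector $(f,g)=(1,0)$. A $B$-shear adds $yf$ to $g$, and an $A$-shear subtracts $xg$ from $f$. As long as $f>0$, we have $f\leq1$, and $g$ lies between $0$ and the sum of the parameters $y$ used so far. The total amount subtracted from $f$ is therefore less than $1$, and $f$ stays positive. Thus $G(-\frac12)<G(0)<\frac12$.

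The $R$ pieces together send $-\frac12$ to a point below $R-\frac12$, and $D(d\sigma)$ preserves this inequality. Having a displacement below the integer $R$ is invariant under conjugation, which proves the claim. For $\sigma<0$, the same argument applied to $(0,1)$ gives $G(0)<G(\frac12)<1$, and we follow the point $0$ instead.
\end{proof}

\begin{cor}\label{cor:Rough}
For $-q/2\leq m<q/2$ with $m\neq0$, we have $\sinh h_m(p/q)\leq\lambda/|m|$.
\end{cor}

\begin{proof}
Suppose that $F_{h,\sigma}$ reaches $m$. Some displacement of $F_{h,\sigma}^2$ is then at least $2|m|$, so all of them exceed $R=2|m|-1$. By \eqref{eq:Weights}, we can cut two periods into $R$ pieces, each of total weight $2\lambda/(R\sinh h)$. Each piece has interaction at most $\lambda^2/(R\sinh h)^2$. Lemma \ref{lem:Barrier} gives $\sinh h\leq\lambda/R\leq\lambda/|m|$, and we conclude with Theorem \ref{thm:Duality}.
\end{proof}

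\subsection{Passing to Irrational Frequencies}

\begin{prop}\label{prop:Limit}
For every $m\neq0$, we have $h_m(p_K/q_K)\to h_m$ as $K\to\infty$. Consequently, $h_m\geq h_{m'}$ whenever $m\prec m'$, and
\begin{equation}\label{eq:Rough}
h_m\leq\sinh h_m\leq\lambda/|m|.
\end{equation}
\end{prop}

\begin{proof}
Write $N_K$ and $L_K$ for the functions at frequency $p_K/q_K$. Choose $E_K$ at which $h_m(p_K/q_K)$ is attained. If $E_K\to E$ along a subsequence, then $N(E)=\{m\alpha\}$. For $\delta>0$, the Thouless formula gives
\[
\limsup L_K(E_K)\leq\int\log\max(|E-x|,\delta)\,dN(x)
\]
along this subsequence. Letting $\delta\to0$ shows that $\limsup h_m(p_K/q_K)\leq h_m$.

For the other direction, suppose that $0<h<h_m$. As $L$ vanishes on the spectrum, there is an interval $I\subset G_m$ on which the mean of $L$ exceeds $h$. The function $x\mapsto\int_I\log|E-x|\,dE$ is continuous, so $\int_IL_K\to\int_IL$. Hence, for large $K$, some $E_K\in I$ has $L_K(E_K)>h$.

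Since $N_K(E_K)\to\{m\alpha\}\in(0,1)$, the energy $E_K$ lies in a bounded gap. Its label $m_K$ satisfies $|m_K|\leq\lambda/\sinh h$ by Corollary \ref{cor:Rough}. The labels $m_K$ are thus bounded, and $\{m_Kp_K/q_K\}\to\{m\alpha\}$, so $m_K=m$ for large $K$. This proves the convergence. The remaining claims follow from Theorem \ref{thm:Duality}, Lemma \ref{lem:Reach}, and Corollary \ref{cor:Rough}.
\end{proof}

For the rest of this section, $m$ is fixed and $p/q=p_K/q_K$ with $K$ sufficiently large.

\subsection{Blocks of Heavy Shears}

The alternation in Example \ref{ex:TwoFifths} is part of a general pattern.

\begin{lemma}\label{lem:Blocks}
Let $u=q_i$ with $0\leq i\leq K-2$, and let $k\geq1$ satisfy $2k-1\leq a_{i+1}$. In cyclic order, the shears with indices in $[-ku,ku)$ form $2u$ blocks, which consist alternately of $k$ $A$-shears and $k$ $B$-shears. The first shears of the $A$-blocks have $u$ consecutive integers as their indices, and so do the first shears of the $B$-blocks.
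\end{lemma}

\begin{proof}
Sort the indices by their residues modulo $u$. The $2k$ positions in one residue class form an arithmetic progression in $\R/\Z$ with step $\pm\eta_i$, where the sign does not depend on the class. The first $k$ terms are $B$-shears and the last $k$ terms are $A$-shears. Each progression spans an arc of length $(2k-1)\eta_i<\eta_{i-1}$. By Lemma \ref{lem:ThreeDistance}, their initial terms are at least $\eta_{i-1}$ apart. The $u$ arcs are therefore disjoint, and both claims follow.
\end{proof}

Throughout the next two subsections, we write $Q=Q(m)$ and $T=\lambda Q/|m|$.

\subsection{The Lower Bound}

\begin{prop}\label{prop:Lower}
We have $h_m\geq\log(1+T)/(60Q)$.
\end{prop}

\begin{proof}
Set $J=Q(1+30/T)$, and define $h>0$ by $\lambda Je^{-2hJ}=10|m|$. Explicitly,
\[
h=\frac{T\log(3+T/10)}{2Q(T+30)}.
\]
We will show that $F_{h,0}$ reaches $m$.

Choose $i$ with $q_i\leq J<q_{i+1}$, and put $u=q_i\geq Q$. Let $l=\lfloor J/u\rfloor$ and $k=\lceil l/2\rceil$. Then $2k-1\leq l\leq a_{i+1}$, and $J/3\leq ku\leq J$. Every shear with index in $[-ku,ku)$ has weight at least $\lambda e^{-2hJ}$. Each block in Lemma \ref{lem:Blocks} therefore has total weight at least
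\[
\lambda ke^{-2hJ}\geq\frac{10|m|}{3u}\geq z:=2\sin\frac{\pi|m|}{2u}.
\]
Delete all other shears, and reduce the weight of each block to $z$. This can only decrease the monodromy, and the result is conjugate to $(B(z)A(z))^u$.

The trace of $B(z)A(z)$ is $2-z^2=2\cos(\pi|m|/u)$. By continuity from $z=0$, its translation number is $|m|/u$. If $|m|<u$, it is conjugate to a translation, and its $u$-th power is $\tau^{|m|}$, which reaches $m$. Otherwise $m=-u$, because $-Q\leq m<Q$. In this case $B(z)A(z)$ moves some point by exactly $1$, so its $u$-th power reaches $-u$. By Lemma \ref{lem:Reach}, $F_{h,0}$ reaches $m$. Theorem \ref{thm:Duality} and Proposition \ref{prop:Limit} give $h_m\geq h$.

It remains to check that
\[
\frac{30T}{T+30}\log(3+T/10)\geq\log(1+T).
\]
For $T\leq840$, comparing derivatives gives $30T/(T+30)\geq\log(1+T)$, while $\log(3+T/10)\geq1$. For $T\geq840$, we have $30T/(T+30)\geq2$ and $(3+T/10)^2\geq1+T$.
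\end{proof}

\subsection{The Upper Bound}

\begin{prop}\label{prop:Upper}
We have $h_m\leq30\log(1+T)/Q$.
\end{prop}

\begin{proof}
If $n(m)=0$, then $m=-1$ and $Q=1$, and \eqref{eq:Rough} gives $h_m\leq\log(1+2\lambda)\leq2\log(1+\lambda)$. Now assume that $n=n(m)\geq1$. Put
\[
u=q_{n-1},\qquad k=\lceil a_n/2\rceil,\qquad t=\lfloor m^\circ/u\rfloor.
\]
Since $m\notin[-u,u)$, we have $t\geq1$ and $|m|\leq m^\circ+1\leq2tu$. We also have $Q\leq(a_n+1)u\leq3ku$. Call a shear \emph{heavy} if its index lies in $[-ku,ku)$, and \emph{light} otherwise.

Suppose that $F_{h,\sigma}$ reaches $m$. We assume $\sigma\geq0$; in the other case, exchange $A$ and $B$ in what follows. Using Lemma \ref{lem:Blocks}, cut one period just before each $A$-block. This produces $u$ segments, and in each of them all heavy $A$-shears precede all heavy $B$-shears. So every pair that contributes to the interaction of a segment includes a light shear.

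By Lemmas \ref{lem:ThreeDistance} and \ref{lem:Blocks}, the positions in a segment lie in an interval of length less than $2\eta_{n-2}$. By Lemma \ref{lem:ThreeDistance} again, a segment contains at most two out of any $u$ consecutive indices. For $i\geq0$, the indices in $[iu,(i+1)u)$ and in $[-(i+1)u,-iu)$ have weights at most $\kappa e^{-2hui}$. Hence the total weight of a segment and the weight of its light shears are at most
\[
\mu=\frac{4\kappa}{1-e^{-2hu}}\qquad\text{and}\qquad\mu'=\mu e^{-2hku},
\]
respectively.

For a piece of a segment, write $W$ for its total weight and $W'$ for its light weight. The quantity $W/\mu+W'/\mu'$ is additive and is at most $2$ on the whole segment. We can therefore cut each segment into $t$ pieces on which it is at most $2/t$. Each piece has interaction at most $WW'\leq\mu\mu'/t^2$.

There are $tu\leq m^\circ$ pieces in total, and every displacement of $F_{h,\sigma}$ is at least $m^\circ$. Lemma \ref{lem:Barrier} forces $\mu\mu'\geq t^2$, so
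\begin{equation}\label{eq:Key}
\frac{4\kappa e^{-hQ/3}}{1-e^{-2hu}}\geq\frac{|m|}{2u}.
\end{equation}
By Theorem \ref{thm:Duality} and continuity, \eqref{eq:Key} holds at $h=h_m(p_K/q_K)$. These numbers tend to $h_m>0$, so $\kappa\to\lambda$, and \eqref{eq:Key} holds with $h=h_m$ and $\kappa=\lambda$.

Let $H=Qh_m$. Using $1/(1-e^{-x})\leq1+1/x$ and $u\leq Q$, we obtain $8T\big(1+\frac1{2H}\big)e^{-H/3}\geq1$. Since $4+8H\leq30e^{3H/10}$, it follows that
\[
T\geq\frac{He^{H/3}}{4+8H}\geq\frac H{30}e^{H/30}\geq e^{H/30}-1.\qedhere
\]
\end{proof}

Propositions \ref{prop:Limit}, \ref{prop:Lower}, and \ref{prop:Upper} together prove Theorem \ref{thm:Heights}.

\begin{example}
If the partial quotients of $\alpha$ are bounded, then $Q(m)$ is comparable to $|m|$. Hence $h_m$ is comparable to $\log(1+\lambda)/|m|$, uniformly in $m$ and $\lambda$. If instead $a_1$ is large, then $h_{-1}$ is comparable to $\log(1+\lambda)$ while $h_1$ is comparable to $\log(1+\lambda a_1)/a_1$. So the asymmetry in the definition of $Q(m)$ is necessary.
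\end{example}

\section{From Heights to Lengths}\label{sec:Lengths}

In this section, the numbers $\eta_k$ refer to $\alpha$. The letters $C$ and $c$ denote positive constants that depend only on $\lambda$ and may change from line to line.

\subsection{The Comb Domain}

Set $x_j=\{j\alpha\}$ and, for $j\neq0$, set $y_j=h_j/\pi$. Since $L$ vanishes on the spectrum, it is the Green function of the complement of the spectrum, and it is continuous. We can therefore use the following conformal map of Marchenko--Ostrovskii type.

\begin{theorem}[\cite{MO}; see \cite{EY}]\label{thm:Comb}
The function $\Theta(z)=1+\frac i\pi\int\log(z-E)\,dN(E)$ maps the upper half-plane conformally onto
\[
\Comb=\big((0,1)\times(0,\infty)\big)\setminus\bigcup_{j\neq0}\{x_j\}\times(0,y_j].
\]
It extends continuously to $\R$, where it equals $N+iL/\pi$.
\end{theorem}

We call the deleted segments \emph{slits}. Let $v=\operatorname{Im}\Theta^{-1}$. This is a positive harmonic function on $\Comb$, and its extension by zero is continuous and subharmonic on the plane. Since $L(z)\geq\log\operatorname{Im}z$, we have $v(x,y)\leq e^{\pi y}$. We use Harnack's inequality in the following form: along a path of length $l$ that stays at distance at least $d$ from $\partial\Comb$, the function $\log v$ changes by at most $2l/d$.

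\subsection{Lower Bounds on Lengths}

We first show that every slit is exposed on one side.

\begin{lemma}\label{lem:Exposed}
Let $m\neq0$ and $Q=Q(m)$. There is an open interval $I\subset(0,1)$ of length at least $c/Q$, with $x_m$ as an endpoint, such that $I\times(y_m/2,\infty)\subset\Comb$ and $I$ contains no $x_j$ with $-Q\leq j<Q$.
\end{lemma}

\begin{proof}
Suppose that $h_j\geq h_m/2$ and $s:=Q(j)/Q>1$. Then $|j|\geq|m|$. With $T=\lambda Q/|m|\geq\lambda$, Theorem \ref{thm:Heights} gives
\[
s\log(1+T)\leq3600\log(1+sT)\leq3600\big(\log(1+T)+\log s\big),
\]
so $s\leq C$. Hence there is a denominator $u$ of $\alpha$, with $Q\leq u\leq CQ$, such that every $j$ with $h_j\geq h_m/2$ lies in $[-u,u)$.

By Lemma \ref{lem:ThreeDistance}, the points $x_j$ with $j\in[-u,0)$ are at least $1/(2u)$ apart in $\R/\Z$, and so are those with $j\in[0,u)$. Thus at most one of these $2u$ points other than $x_m$ is at distance less than $1/(4u)$ from $x_m$. One of the two open arcs of length $1/(4u)$ ending at $x_m$ therefore contains none of them. It avoids $x_0=0$ in particular, and we take it as $I$.
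\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lengths}(i)]
Let $n=n(m)$ and $Q=q_n$, and take $I$ from Lemma \ref{lem:Exposed}. For $0\leq k\leq n$, let $Z_k$ consist of the first $q_k$ terms of $0,-1,1,-2,2,\ldots$. Let $I_k$ be the component of $(0,1)\setminus\{x_j:j\in Z_k\}$ that contains $I$. These intervals are nested, and Lemma \ref{lem:ThreeDistance} gives $1/(2q_k)\leq|I_k|\leq2/q_k$. Every $j\notin Z_k$ has $|j|\geq q_k/2$, so \eqref{eq:Rough} shows that
\[
R_k:=I_k\times(\lambda/q_k,\infty)\subset\Comb.
\]
Let $\zeta_k$ be the point of height $(\lambda+1)/q_k$ above the midpoint of $I_k$.

We begin at $\zeta_0$. If $Y$ is a sufficiently large constant, then $\Theta(iY)$ has real part in $[\frac14,\frac34]$ and imaginary part in $[\lambda+1,C]$. Harnack's inequality in $R_0$ gives $v(\zeta_0)\geq c$.

Join $\zeta_k$ to $\zeta_{k+1}$ by moving horizontally in $R_k$ and then vertically in $R_{k+1}$. This path has length at most $C/q_k$ and stays at distance at least $1/(4q_{k+1})$ from $\partial\Comb$. As $q_{k+1}/q_k\leq2a_{k+1}$, we obtain $v(\zeta_n)\geq ce^{-CS_n}$.

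Let $d=\min(|I|,y_m/4,1/(4Q))$. By Theorem \ref{thm:Heights}, $d\geq c/Q$. Consider the open half-disc of radius $d$ centred at $(x_m,3y_m/4)$ that lies over $I$. It is contained in $\Comb$, and its diameter lies on the slit with label $m$. Let $\zeta$ be the midpoint of its horizontal radius, and join $\zeta_n$ to $\zeta$ by moving horizontally and then vertically. Every point of this path is the centre of an open disc of radius $d/2$ contained in $R_n$ or in $I\times(y_m/2,\infty)$.

The length of this last path is at most $C/Q+y_m$. If $n\geq1$, then $|m|\geq q_{n-1}$, so \eqref{eq:Rough} gives $Qy_m\leq Ca_n$. If $n=0$, it gives $Qy_m\leq C$. In both cases,
\[
v(\zeta)\geq e^{-C(1+S_n)}.
\]

By comparison with the half-disc, the harmonic measure in $\Comb$ of the slit, seen from $\zeta$, is at least an absolute positive constant. By Theorem \ref{thm:Comb}, it equals the harmonic measure of $G_m$ in the upper half-plane, seen from $\Theta^{-1}(\zeta)$. The latter is at most $|G_m|/(\pi v(\zeta))$, which proves the claim.
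\end{proof}

\subsection{Small Gaps}

To find small gaps, we place a slit at the bottom of a nested sequence of narrow channels.

\begin{proof}[Proof of Theorem \ref{thm:Lengths}(ii)]
For each $n\geq1$, we will find $0<m<2q_n$ with
\begin{equation}\label{eq:Parity}
|G_m|\leq\exp\big(Cn-c(a_n+a_{n-2}+\cdots)\big).
\end{equation}
This suffices, since the sums on the right for $n$ and $n-1$ add up to $S_n$.

Let $k$ range over the integers in $[0,n-1]$ with $k\equiv n-1\pmod2$. Set $j_k=0$ for the first of these, and define $j_{k+2}=j_k+q_{k+1}$. By induction, $0\leq j_k<q_k$. Let $\Gamma_k$ be the open arc of length $\eta_k$ that runs from $j_k\alpha$ to $(j_k-q_k)\alpha$, in the direction given by the sign of $p_k-q_k\alpha$.

The point $j_{k+2}\alpha$ lies in $\Gamma_k$, at distance $\eta_{k+1}$ from its initial point. Since $\eta_{k+1}+\eta_{k+2}\leq\eta_k$, the arcs are nested. The first one starts at $0$, so all of them are intervals in $(0,1)$. We take $m=j_{n+1}$. Then $q_n\leq m<2q_n$, and $x_m$ lies in every $\Gamma_k$.

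Put $\delta=\log(1+\lambda)/(60\pi)$. The labels of the endpoints of $\Gamma_k$ lie in $[-q_k,q_k)$. By Theorem \ref{thm:Heights}, each endpoint carries a side of $\Comb$ or a slit of height at least $\delta/q_k$. So $v$ vanishes on the vertical sides of the half-strip $\Gamma_k\times(-\infty,\delta/q_k]$. Let $M_k$ be the supremum of $v$ on this half-strip, and let $M_k'$ be its supremum on the part of height at most $\delta/(2q_k)$.

In a half-strip of width $\eta$, the harmonic measure of the end, seen from depth $l$, is at most $Ce^{-\pi l/\eta}$. Since $q_k\eta_k\leq1/a_{k+1}$ and $q_{k+2}\geq2q_k$, the maximum principle gives
\[
M_k'\leq CM_ke^{-ca_{k+1}},\qquad M_{k+2}\leq M_k'.
\]
The first $M_k$ is at most $e^{\pi\delta}$. Therefore $M_k'\leq\exp\big(Cn-c(a_{k+1}+a_{k-1}+\cdots)\big)$.

Now let $E$ be the midpoint of $G_m$. The function $L$ is positive and harmonic on the disc with diameter $G_m$, so $L(E+is)\leq3h_m$ for $0\leq s\leq|G_m|/4$. By \eqref{eq:Rough}, the path $\Theta(E+is)$ stays at height at most $\lambda/q_n$. It starts on the slit over $x_m$ and then runs in $\Comb$. If $q_n/q_k\geq2\lambda/\delta$, it must remain over $\Gamma_k$ and at height at most $\delta/(2q_k)$. Evaluating $v$ at its endpoint gives $|G_m|/4\leq M_k'$.

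At most $C$ indices $k$ satisfy $q_n/q_k<2\lambda/\delta$, and each of them has $a_{k+1}\leq C$. Hence \eqref{eq:Parity} follows by using the largest of the other indices. If there are no other indices, it follows from $|G_m|\leq4+\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Polynomial}]
Since $q_{n(m)-1}\leq|m|$, we have $n(m)\leq2\log_2|m|+2$. If $S_n/n$ is bounded, Theorem \ref{thm:Lengths}(i) therefore gives a polynomial lower bound. Conversely, a polynomial lower bound and Theorem \ref{thm:Lengths}(ii) imply that $S_n=O(n+\log q_n)$. By concavity,
\[
\log q_n\leq\sum_{k\leq n}\log(1+a_k)\leq n\log(1+S_n/n),
\]
so $S_n/n$ is bounded.

For almost every $\alpha$, the ratio $S_n/n$ is unbounded, while $S_n=O(n^{1+\varepsilon})$ for every $\varepsilon>0$ \cite{Khinchin}. The last statement follows from these facts and Theorem \ref{thm:Lengths}(i).
\end{proof}

\section{Concluding Discussion}\label{sec:Conclusion}

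\subsection{Sharpness of the Bounds}

Theorem \ref{thm:Heights} gives the order of magnitude of each individual height, uniformly in all three parameters. We have not tried to optimize its two constants. Theorem \ref{thm:Lengths} is sharp in a weaker sense. When $S_n/n$ is large, it shows that the sum $S_n$ in the exponent cannot be replaced by a quantity of smaller order. It does not determine the length of each individual gap.

\subsection{Future Directions}

Theorem \ref{thm:Heights} describes the domain $\Comb$ up to bounded factors in the heights of its slits. It would be interesting to turn this into a two-sided estimate for each $\log|G_m|$, in terms of the Ostrowski digits of $m$. One can also ask whether the inequalities between consecutive heights are always strict.

Our proof of Theorem \ref{thm:Duality} relies on the fact that $T_1T_0^{-1}$ is parabolic and the commutator trace does not depend on the energy. For continuum Sturmian operators both properties fail in general, and we do not know whether their gap heights have a fixed order.

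\end{document}
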